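\documentclass[11pt]{amsart}

\usepackage{amsmath,amsfonts,amsthm}

\newcommand{\tb}{\mathit{tb}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\st}{J^1(S^1)}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{remark}
\newtheorem*{example}{Example}

\numberwithin{equation}{section}

\title[A state sum for generalized normal rulings]{A state sum for generalized normal rulings of Legendrian solid torus links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Lavrov and Rutherford showed that generalized normal rulings of a Legendrian link in $\st$ detect both the sharpness of the Kauffman and HOMFLY-PT estimates for the Thurston-Bennequin number and the existence of augmentations. We give a short proof. Coloring the fixed point strands turns the count of generalized rulings into a state sum that satisfies the skein relations, has no cancellation, and takes linearly independent values on Turaev's basis. The statement about augmentations follows, in both directions, from one lemma about filtered complexes.
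\end{abstract}

\maketitle

\section{Introduction}

For Legendrian links in $\R^3$, three conditions of quite different origin coincide: sharpness of the Kauffman bound on the Thurston-Bennequin number, existence of a normal ruling, and existence of an augmentation of the Chekanov-Eliashberg DGA. This, with its $2$-graded counterpart for the HOMFLY-PT polynomial, is the combined work of Fuchs, Ishkhanov, Sabloff and Rutherford \cite{F}, \cite{FI}, \cite{S}, \cite{R1}. Lavrov and Rutherford found that the equivalences persist in the solid torus $\st$ once the involutions making up a ruling are allowed to have fixed points.

\begin{theorem}[{\cite[Theorem 1.2]{LR}}] \label{thm:main}
Consider any generic front of a Legendrian link $L \subset \st$.
\begin{enumerate}
\item The Kauffman bound $\tb(L) \leq -\deg_a F_L$ is attained exactly when the front has a $1$-graded generalized normal ruling. The HOMFLY-PT bound $\tb(L) \leq -\deg_a P_L$ is attained exactly when it has a $2$-graded one.
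\item For any $\Z/p$-valued Maslov potential on $L$, the Chekanov-Eliashberg DGA has a $p$-graded augmentation exactly when the front has a $p$-graded generalized normal ruling.
\end{enumerate}
\end{theorem}

The proof of (1) in \cite{LR} is indirect. Generalized rulings of $L$ are traded for ordinary rulings of auxiliary links $L\cdot A_\lambda$. The ruling polynomial of a product of basic fronts is computed explicitly, in order to see that it does not depend on the order of the factors. The induction of \cite{R2} then relates ruling polynomials to skein modules, and two determinant calculations, one for each knot polynomial, produce a suitable auxiliary link.

In this article we count generalized rulings directly. We give each fixed point strand a color, and let crossings act on colors by the standard $R$-matrix of the Hecke algebra. The resulting state sum $G(L)$ has three properties:
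\begin{itemize}
\item it satisfies the same local relations as the coefficient of $a^{-\tb(L)}$ in $F_L$ or $P_L$;
\item its terms are positive, so it vanishes only if there is no generalized ruling;
\item on Turaev's basis of the skein module its values are linearly independent, because their leading terms specialize to products of power sums.
\end{itemize}
The local relations reduce any front to Turaev's basis, and (1) follows. The argument treats both polynomials at once and proves the two bounds along the way. It needs no auxiliary links, ruling polynomial formulas or determinant evaluations, and it does not use the theorem in $\R^3$ or the invariance of ruling polynomials.

Our proof of (2) stays closer to \cite{LR}. Here the state sum lets us move all right cusps to the top of the front, which removes the complicated terms from the differential. The ordering that defines the $R$-matrix then gives a single change of basis, and this replaces both the explicit construction of an augmentation and the case analysis at crossings.

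We quote Turaev's basis theorem, the invariance and standard presentation of the DGA, the braid relation for the $R$-matrix, and the algebraic independence of power sums. Everything else is proved.

\begin{remark}
Several of the ingredients have a history. Reducing fronts by skein relations is due to Rutherford \cite{R1}, \cite{R2}, and Ng \cite{Ng} used it to prove Bennequin type inequalities; Lemma \ref{lem:peak} is a version of Rutherford's argument with a different induction. Transfer matrices for rulings of tangles appear in the work of Su \cite{Su}, who also treats generalized rulings, and of Haiden \cite{H1}. K\'alm\'an \cite{Ka} related rulings to the Hecke algebra. Closest in spirit to Section \ref{sec:sharp} is Haiden's embedding of the $\Z$-graded Legendrian skein algebra of the annulus in a Hall algebra \cite{H2}. On fully colored braids, $G$ is the trace in Ram's Frobenius formula \cite{Ra}. The use of Barannikov's normal form \cite{B} to obtain rulings goes back to \cite{ChP}, \cite{FR} and \cite{LR}; see \cite{HR} for the corresponding point counts in $\R^3$, and \cite{Le} for an extension of (2) to arbitrary fields.
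\end{remark}

\subsection{Organization}
Section \ref{sec:background} fixes notation. Section \ref{sec:reduce} lists the local relations and reduces fronts to Turaev's basis. Section \ref{sec:sharp} introduces the state sum and proves (1), and Section \ref{sec:aug} proves (2).

\section{Background on fronts in the solid torus} \label{sec:background}

\subsection{Fronts as words}
Fronts lie in the annulus $S^1\times\R$, and their crossings and cusps have distinct $x$-coordinates. Strands are numbered from the top. Read from left to right, a portion of a front is a word in the letters
\begin{itemize}
\item $\sigma_k$, a crossing of strands $k$ and $k+1$;
\item $\ell_k$, a left cusp creating strands $k$ and $k+1$;
\item $r_k$, a right cusp joining strands $k$ and $k+1$.
\end{itemize}
The empty word is written $1$. A whole front is a \emph{closed word}, defined up to cyclic rotation. The \emph{width} of a word is the largest number of strands over any point. Its \emph{mirror image} is obtained by reversing it and interchanging $\ell$ and $r$.

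Fix $p\geq 0$. All words carry a \emph{Maslov potential} $\mu$ with values in $\Z/p$. This is constant along strands, and is greater by $1$ on the upper branch of a cusp than on the lower branch. We write $\mu(k)$ for its value on the $k$-th strand. For $p=1$ it carries no information, and for $p=2$ it is the same as an orientation.

The \emph{basic front} $A_m$ is the closed word $\sigma_1\cdots\sigma_{m-1}$ on $m$ strands. When $p=2$ we orient it to the right and write $A_{-m}$ for its reverse. For a partition $\lambda$, the front $A_{\pm\lambda}$ consists of the $A_{\pm\lambda_i}$ stacked from top to bottom. Put
\[
\B_1=\{A_\lambda\}, \qquad \B_2=\{A_\lambda A_{-\nu}\},
\]
where $\lambda$ and $\nu$ range over all partitions, including the empty one.

\subsection{The Kauffman and HOMFLY-PT polynomials}
A front becomes a link diagram when its cusps are rounded and the strand of smaller slope is drawn on top at each crossing. Let $\sigma^{-1}$ be the crossing opposite to the front crossing $\sigma$, and let $1$ and $e$ be the horizontal and vertical smoothings.

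The \emph{Kauffman skein module}, used when $p=1$, is spanned over $\Z[a^{\pm1},z^{\pm1}]$ by regular isotopy classes of unoriented diagrams in the annulus. The relations are
\begin{equation} \label{eq:skein}
\sigma-\sigma^{-1}=z(1-e),
\end{equation}
together with the rules that a positive or negative kink is a factor $a^{\pm1}$ and a trivial circle is a factor $(a-a^{-1})/z+1$. The \emph{HOMFLY-PT skein module}, used when $p=2$, is defined in the same way from oriented diagrams. In \eqref{eq:skein} one omits the smoothing that cannot be oriented, and a trivial circle is a factor $(a-a^{-1})/z$. Turaev \cite{Tu} proved that these modules are free, with bases $\B_1$ and $\B_2$ respectively.

Let $[L]$ be the class of a front, $w(L)$ its writhe, and $c(L)$ its number of right cusps. The polynomials $F_L$ and $P_L$ are the expansions of $a^{-w(L)}[L]$ in Turaev's bases, and $\tb(L)=w(L)-c(L)$. Therefore
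\begin{equation} \label{eq:bracket}
\langle L\rangle := a^{-c(L)}[L] =
\begin{cases} a^{\tb(L)}F_L & \text{if } p=1,\\ a^{\tb(L)}P_L & \text{if } p=2.\end{cases}
\end{equation}
The bounds in Theorem \ref{thm:main} (see \cite{CG}, \cite{R2}) say that $\langle L\rangle$ contains no positive power of $a$. They are attained when its $a^0$ term is nonzero.

\subsection{Generalized normal rulings}
Let $\tau$ be an involution of $N$ strands. We call it \emph{$p$-graded} if, in each pair, the upper strand has potential greater by $1$ than the lower one. Write $\tau(i)=*$ when $i$ is a fixed point, and $\tau^k$ for the conjugate of $\tau$ by the transposition $(k\ \,k+1)$. If $k$ and $k+1$ are not paired with each other, we compare their partners in the order
\begin{equation} \label{eq:order}
k+2\prec\cdots\prec N\prec *\prec 1\prec\cdots\prec k-1,
\end{equation}
and say that $\tau$ is \emph{normal at $k$} if $\tau(k+1)\prec\tau(k)$.

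\begin{definition} \label{def:ruling}
A \emph{$p$-graded generalized normal ruling} of a closed word assigns a $p$-graded involution of the strands to each gap between letters. The involutions $\tau$ and $\tau'$ before and after a letter are related as follows.
\begin{enumerate}
\item At a cusp, the two branches are paired, and $\tau$ and $\tau'$ agree on the other strands.
\item At $\sigma_k$ we have $\tau(k)\neq k+1$. Either $\tau'=\tau^k$, or $\tau$ is normal at $k$ and $\tau'=\tau$. In the second case the crossing is a \emph{switch}.
\end{enumerate}
\end{definition}

This is the definition of \cite{LR}. Indeed, $\tau$ is normal at $k$ in exactly the five configurations allowed there:
\begin{gather*}
\tau(k+1)<\tau(k)<k,\qquad \tau(k)<k<k+1<\tau(k+1),\\
k+1<\tau(k+1)<\tau(k),\\
k \text{ fixed and } \tau(k+1)>k+1,\qquad k+1 \text{ fixed and } \tau(k)<k.
\end{gather*}
At a switch at least one of the two strands has a partner, so the grading forces $\mu(k)=\mu(k+1)$.

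\section{Reduction to products of basic fronts} \label{sec:reduce}

\subsection{The local relations}
We work with linear combinations of words over $\Z[t,z^{\pm1}]$, modulo the following relations and their mirror images:
\begin{align}
&\text{letters on disjoint strands commute, after renumbering}, \tag{R0}\\
&\ell_k\sigma_{k+1}r_k=1, \tag{R1}\\
&\ell_k\sigma_{k+1}\sigma_k=\ell_{k+1}, \tag{R2}\\
&\sigma_k\sigma_{k+1}\sigma_k=\sigma_{k+1}\sigma_k\sigma_{k+1}, \tag{R3}\\
&\ell_k\sigma_k=t\,\ell_k,\qquad \ell_kr_{k+1}=t,\qquad \ell_kr_k=(1-t^2)/z+\delta_{p,1}\,t, \tag{R4}\\
&\sigma_k^2=1+z\,\sigma_k-z\,r_k\ell_k. \tag{R5}
\end{align}
Each relation is imposed for every potential on its left side. A term on the right is given the potential with the same values at both ends, and is omitted if there is none. Thus in (R5) the term $z\sigma_k$ is present when $\mu(k)=\mu(k+1)$, and $z\,r_k\ell_k$ is present when $\mu(k)=\mu(k+1)+1$.

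\begin{lemma} \label{lem:skein}
For $p=1,2$, the map $L\mapsto\langle L\rangle$ respects these relations with $t=a^{-1}$.
\end{lemma}

\begin{proof}
Each right cusp contributes a factor $a^{-1}$ to \eqref{eq:bracket}. Relations (R0), (R2) and (R3) are regular isotopies, and (R1) removes a positive kink and a right cusp. The left sides in (R4) are a negative kink, a zigzag and a trivial circle. For (R5), multiply \eqref{eq:skein} by $\sigma$, and note that $e\sigma=a^{-1}e$ is the value of $r_k\ell_k$.
\end{proof}

Applying (R2) and (R5), and then (R2) and (R1), gives one further relation:
\begin{equation} \label{eq:slide}
\ell_{k+1}\sigma_k=\ell_k\sigma_{k+1}\sigma_k^2=\ell_k\sigma_{k+1}+z\,\ell_{k+1}-z\,\ell_k.
\end{equation}

\subsection{Lowering the width}
A \emph{peak} is a word $\ell_i\,w\,r_j$ in which $w$ consists of crossings.

\begin{lemma} \label{lem:peak}
A peak of width $N$ equals a linear combination of words of width at most $N-2$.
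\end{lemma}

\begin{proof}
Such combinations are closed under products. We induct on the length of $w$, and then on $i+j$. Let $\sigma_{i+1}\sigma_{i+2}\cdots\sigma_m$ be the longest initial segment of $w$ of this form, with $m=i$ if it is empty. Suppose it is followed in $w$ by a letter $\sigma_k$, so that $k\neq m+1$. In each of the following cases the inductive hypothesis applies.
\begin{itemize}
\item If $k\leq i-2$ or $k\geq m+2$, then $\sigma_k$ commutes to the left of $\ell_i$, leaving a shorter peak.
\item If $k=i-1$, then $\sigma_k$ commutes with the segment. Now \eqref{eq:slide} gives a peak of the same length with smaller $i$, plus shorter peaks.
\item If $k=i$, we shorten the peak by (R4) when $m=i$, and by (R0) and (R2) when $m>i$.
\item If $i<k<m$, then (R0) and (R3) move $\sigma_k$ to the front of the segment, where it becomes $\sigma_{k+1}$. This commutes to the left of $\ell_i$.
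\item If $i<k=m$, then (R5) gives shorter peaks and a product of two shorter peaks.
\end{itemize}
So we may assume $w=\sigma_{i+1}\cdots\sigma_m$. By the mirror argument, we may also assume that $w$ read backwards is $\sigma_{j+1}\sigma_{j+2}\cdots$. Then either $w$ is empty, and (R0) or (R4) applies, or $w=\sigma_{i+1}$ and $i=j$, and (R1) applies.
\end{proof}

\begin{proposition} \label{prop:span}
For $p=1,2$, every closed word equals a $\Z[t,z^{\pm1}]$-linear combination of elements of $\B_p$.
\end{proposition}

\begin{proof}
We induct on the width $N$ and work modulo closed words of smaller width. If a closed word of width $N$ has a cusp, then each maximal stretch with $N$ strands belongs to a peak, and these peaks are disjoint. By Lemma \ref{lem:peak} such a word can be discarded. This leaves words in $\sigma_1,\ldots,\sigma_{N-1}$, and (R5) becomes $\sigma_k^2=1+z\sigma_k$, or $\sigma_k^2=1$ if the two potentials differ. In particular, crossings are now invertible. The rest is the usual argument for Hecke algebras \cite{Jo}.

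Call a word in $\sigma_1,\ldots,\sigma_m$ an $m$-word. Every $m$-word is a combination of $m$-words containing $\sigma_m$ at most once. Indeed, by induction on $m$ we may assume that at most one $\sigma_{m-1}$ lies between two consecutive occurrences of $\sigma_m$. The other letters between them commute with $\sigma_m$, so (R5) or (R3) lowers the number of occurrences.

Now consider a closed word $uv$, where $u$ is an $m$-word and $v$ is a product of distinct $\sigma_j$ with $j>m$, in increasing order. Initially $m=N-1$ and $v$ is empty. We may assume that $u$ is an $(m-1)$-word, or that $u=u'\sigma_mu''$ for $(m-1)$-words $u'$ and $u''$. In the second case $u''$ commutes with $v$, so our closed word equals $(u''u')(\sigma_mv)$. In both cases $m$ has been lowered. When $m=0$ we have a stack of basic fronts.

It remains to reorder the stack. Two adjacent factors are interchanged by conjugating with the braid in which one block of strands crosses the other, by (R0) and (R3). This braid is invertible, so conjugation does not change the closed word.
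\end{proof}

\section{Colored rulings and the Thurston-Bennequin estimates} \label{sec:sharp}

\subsection{The state sum}
In this subsection $p$ is arbitrary. Put $z=q-q^{-1}$. Fix a finite ordered set $\Gamma$ of \emph{colors}, and give each color $\gamma$ a potential in $\Z/p$ and a variable $\xi_\gamma$. We assume that every potential occurring on the fronts under consideration belongs to some color.

A \emph{state} is a $p$-graded involution $\tau$ together with a color for each fixed strand, of the same potential as that strand. For a fixed strand $i$ we now let $\tau(i)$ denote its color, and in \eqref{eq:order} we replace $*$ by the ordered set $\Gamma$. In $\tau^k$, strands $k$ and $k+1$ exchange their partners or colors.

Letters act on the right on $\Q(q)$-linear combinations of states. The letter $\ell_k$ inserts the pair $\{k,k+1\}$. The letter $r_k$ deletes this pair and multiplies by $z^{-1}$, or gives $0$ if $\tau(k)\neq k+1$. Finally,
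\begin{equation} \label{eq:sigma}
\tau\sigma_k=
\begin{cases}
0 & \text{if } \tau(k)=k+1,\\
q\,\tau & \text{if $k$ and $k+1$ have the same color},\\
\tau^k+z\,\tau & \text{if } \tau(k+1)\prec\tau(k) \text{ and } \mu(k)=\mu(k+1),\\
\tau^k & \text{otherwise}.
\end{cases}
\end{equation}
Let $\Xi$ be the operator that multiplies a state by the product of the $\xi_{\tau(i)}$ over its colored strands $i$. For a closed word $L=w_1\cdots w_M$, define
\[
G(L)=\operatorname{Tr}(\Xi\,w_1\cdots w_M)\in\Q(q)[\xi_\gamma:\gamma\in\Gamma].
\]
Every letter preserves the number of strands of each color, and so commutes with $\Xi$. Hence $G(L)$ is unchanged by cyclic rotation.

\begin{lemma} \label{lem:positive}
$G(L)\neq0$ if and only if $L$ has a $p$-graded generalized normal ruling.
\end{lemma}

\begin{proof}
The trace is a sum over cyclic sequences of states. Each nonzero matrix entry of a letter is $1$, $q$, $z$ or $z^{-1}$, and these are positive when $q>1$. So $G(L)\neq0$ exactly when there is a sequence along which all entries are nonzero. Forgetting the colors of such a sequence gives a ruling as in Definition \ref{def:ruling}. Conversely, a ruling gives such a sequence if we use one color for each potential.
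\end{proof}

\begin{lemma} \label{lem:relations}
The operators above satisfy \textup{(R0)--(R5)} and their mirror images, with $t=0$.
\end{lemma}

\begin{proof}
Taking the mirror image transposes the matrix of a crossing, and $r_k$ is $z^{-1}$ times the transpose of $\ell_k$. So it suffices to check the relations as written.

Consider (R0). Inserting or deleting a pair does not affect the order \eqref{eq:order} on the other strands, and a distant letter does not affect whether $k$ and $k+1$ are paired. A distant crossing $\sigma_m$ affects the comparison of $\tau(k)$ with $\tau(k+1)$ only when $\tau\{k,k+1\}=\{m,m+1\}$. In that case $\tau^k=\tau^m$, and the third line of \eqref{eq:sigma} applies at $k$ exactly when it applies at $m$. So $\sigma_k$ and $\sigma_m$ act by the same formula on these states, and they commute.

Each remaining relation involves a block of two or three consecutive strands, which we call $1,2,3$. If no two strands of the block are paired, label them by their partners or colors. Order the labels as in \eqref{eq:order}: strands below the block, then colors, then strands above it. When all potentials in the block agree, a crossing acts on adjacent labels by
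\[
(\alpha,\beta)\mapsto
\begin{cases}
(\beta,\alpha) & \text{if } \alpha\prec\beta,\\
q\,(\alpha,\alpha) & \text{if } \alpha=\beta,\\
(\beta,\alpha)+z\,(\alpha,\beta) & \text{if } \beta\prec\alpha.
\end{cases}
\]
This is Jimbo's $R$-matrix, which satisfies the braid relation and $\sigma^2=1+z\sigma$ for any ordered set of labels \cite{Ji}. When the potentials do not all agree, one strand has a different potential from the others and crosses them by plain exchanges of labels. Then $\sigma^2=1$, and both sides of (R3) reduce to one crossing of the other two strands. Since $r_k$ kills these states, (R3) and (R5) hold on them.

On a state where the two strands of (R5) are paired, that relation reads $0=1-z\cdot z^{-1}$. The relations (R4) are immediate. Finally, let $\tau_{ij}$ be the state in which strands $i$ and $j$ of a block of three are paired, the remaining strand having a given label. By \eqref{eq:sigma},
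\[
\begin{array}{c|ccc}
 & \tau_{12} & \tau_{23} & \tau_{13}\\ \hline
\sigma_1 & 0 & \tau_{13}+z\,\tau_{23} & \tau_{23}\\
\sigma_2 & \tau_{13}+z\,\tau_{12} & 0 & \tau_{12}
\end{array}
\]
where the $z$ terms are present only if the crossing strands have equal potentials. With or without these terms, both sides of (R3) kill all three states, and $\tau_{12}\sigma_2\sigma_1=\tau_{23}$, which is (R2). In (R1) the crossing strands do have equal potentials, so $\tau_{12}\sigma_2r_1=z\,\tau_{12}r_1$, as required.
\end{proof}

\subsection{Values on Turaev's basis}

\begin{lemma} \label{lem:independent}
Let $p=1$ or $2$, and take $K$ colors of each potential. Then the polynomials $G(B)$, for $B\in\B_p$ with all parts at most $K$, are linearly independent over $\Q(q)$.
\end{lemma}

\begin{proof}
These fronts have no cusps, so the coefficients of $G(B)$ lie in $\Z[q^{\pm1}]$. It is therefore enough to prove independence at $q=1$, where $z=0$.

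The part of $G(B)$ of highest degree in $\xi$ comes from the states in which every strand is colored. At $q=1$ a crossing simply exchanges two colors, so such a state contributes to the trace exactly when its coloring is constant on each component of $B$. The part of highest degree is thus the product, over the components $A_{\pm m}$ of $B$, of the power sums $\sum_\gamma\xi_\gamma^m$. Here $\gamma$ runs over the $K$ colors having the potential of the component. The first $K$ power sums in $K$ variables are algebraically independent. Hence these leading parts are linearly independent, and so are the $G(B)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (1)}
Let $p=1$ or $2$. By Proposition \ref{prop:span}, the relations give a finite expansion $L=\sum_{B\in\B_p}f_B(t,z)\,B$ with $f_B\in\Z[t,z^{\pm1}]$. Choose $K$ at least as large as every part that occurs. Lemmas \ref{lem:skein} and \ref{lem:relations} give
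\begin{equation} \label{eq:two}
\langle L\rangle=\sum_B f_B(a^{-1},z)\,[B], \qquad G(L)=\sum_B f_B(0,z)\,G(B).
\end{equation}
The $[B]$ form Turaev's basis. So the first formula and \eqref{eq:bracket} prove the bound on $\tb(L)$, and show that it is attained if and only if some $f_B(0,z)$ is nonzero. By the second formula and Lemma \ref{lem:independent}, this happens if and only if $G(L)\neq0$. By Lemma \ref{lem:positive}, that is equivalent to the existence of a $p$-graded generalized normal ruling. \qed

\begin{example}
Let $p=1$, and let $L$ be the closure of $\sigma_1^2$ on two strands. Then (R5) and (R4) give $L=A_1A_1+zA_2-(1-t^2+zt)$. From the definition,
\[
G(A_1A_1)=\Big(\sum_\gamma\xi_\gamma\Big)^2+1,\qquad
G(A_2)=q\sum_\gamma\xi_\gamma^2+z\sum_{\gamma\prec\gamma'}\xi_\gamma\xi_{\gamma'}.
\]
The constant terms cancel in \eqref{eq:two}, leaving $G(L)=(\sum\xi_\gamma)^2+z\,G(A_2)$. This reflects the fact that both strands are fixed in the only generalized ruling of $L$.
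\end{example}

\begin{remark}
Setting all $\xi_\gamma=0$ turns $G(L)$ into the ordinary ruling polynomial. So \eqref{eq:two} also recovers the theorems of \cite{R1}, \cite{R2} and \cite{LR} expressing the $1$-graded and $2$-graded ruling polynomials through $F_L$ and $P_L$.
\end{remark}

\section{Augmentations and filtered complexes} \label{sec:aug}

Now let $p$ be arbitrary. A \emph{$p$-graded augmentation} of the Chekanov-Eliashberg DGA is a unital algebra map $\varepsilon$ to $\Z/2$ which satisfies $\varepsilon\circ\partial=0$ and vanishes on generators of nonzero degree in $\Z/p$. Its existence is invariant under Legendrian isotopy \cite{NgTr}.

The mirror image of (R2) is the Legendrian Reidemeister move $r_{k+1}=\sigma_k\sigma_{k+1}r_k$. By Lemmas \ref{lem:positive} and \ref{lem:relations}, it also preserves the existence of a $p$-graded generalized normal ruling. We may therefore assume that \emph{every right cusp of $L=w_1\cdots w_M$ is the letter $r_1$}. (Such fronts are simple in the sense of \cite{NgTr}.) We also assume $M\geq1$. Otherwise the identity involution is a ruling, and sending all generators to $0$ is an augmentation.

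\subsection{The DGA}
We use the standard presentation obtained by resolving the front \cite{NgTr} and inserting a splash in each gap between letters \cite[Section 4.1]{FR}; it is recalled for $\st$ in \cite[Section 5.1]{LR}. Number the gaps modulo $M$, so that gap $m$ follows $w_m$. The algebra is free over $\Z/2$ on the following generators:
\begin{itemize}
\item for each gap $m$, the entries $x^m_{ij}$ and $y^m_{ij}$, $i<j$, of strictly upper triangular matrices $X_m$ and $Y_m$ indexed by the strands, with degrees $\mu(i)-\mu(j)$ and $\mu(i)-\mu(j)-1$;
\item for each crossing $w_m=\sigma_k$, a generator $b_m$ of degree $\mu(k)-\mu(k+1)$, the potentials being read in gap $m-1$;
\item for each right cusp $w_m=r_1$, a generator $c_m$ of degree $1$.
\end{itemize}
The differential is
\begin{equation} \label{eq:dga}
\begin{aligned}
\partial Y_m&=Y_m^2, & \partial X_m&=Y_m(I+X_m)+(I+X_m)\widetilde Y_{m-1},\\
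\partial b_m&=y^{m-1}_{k,k+1}, & \partial c_m&=1+y^{m-1}_{12},
\end{aligned}
\end{equation}
where $\widetilde Y_{m-1}$ is obtained from $Y_{m-1}$ as follows. For $w_m=\ell_k$, insert new rows and columns $k$ and $k+1$ whose only nonzero entry is a $1$ in position $(k,k+1)$. For $w_m=r_1$, delete the first two rows and columns. For $w_m=\sigma_k$, replace the $(k,k+1)$ entry by $0$ and apply $Y\mapsto QYQ^{-1}$, where $Q$ is the identity except for the block $\left(\begin{smallmatrix}0&1\\1&b_m\end{smallmatrix}\right)$ in rows and columns $k$ and $k+1$.

\subsection{The type of a complex}
Given $N$ strands, let $V$ be the $\Z/p$-graded vector space over $\Z/2$ with basis $v_1,\ldots,v_N$, where $v_i$ has degree $\mu(i)$. Put $V_i=\operatorname{span}(v_i,\ldots,v_N)$. By a \emph{complex} we mean a map $d:V\to V$ of degree $-1$ with $d^2=0$ and $dV_i\subset V_{i+1}$. We identify it with its matrix $D$, where $dv_i=\sum_jD_{ij}v_j$.

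\begin{lemma}[Barannikov \cite{B}] \label{lem:barannikov}
After a degree preserving, unitriangular change of basis, there is a $p$-graded involution $\tau$ such that $dv_i=v_{\tau(i)}$ when $i$ has a partner $\tau(i)>i$, and $dv_i=0$ otherwise. The involution depends only on the isomorphism class of $(V,d)$ with its flag $(V_i)$.
\end{lemma}

\begin{proof}
Suppose that $v_{i+1},\ldots,v_N$ already have this form. The cycle $dv_i$ is a sum of boundaries $dv_j$ with $j>i$ and of unpaired basis vectors. Add those $v_j$ to $v_i$, so that only unpaired vectors remain in $dv_i$. If $dv_i\neq0$, let $v_n$ be the first of them, replace $v_n$ by $dv_i$, and pair $i$ with $n$. These changes preserve degrees. For uniqueness, note that the rank of $d:V_i\to V/V_{j+1}$ is the number of pairs contained in $\{i,\ldots,j\}$.
\end{proof}

We call $\tau$ the \emph{type} of the complex, and the new basis a \emph{normal basis}. Every $p$-graded involution is a type, and two complexes have the same type exactly when they are conjugate by a degree preserving unitriangular matrix. Taking $j=i+1$ in the rank formula shows that $D_{i,i+1}=1$ if and only if $\tau(i)=i+1$.

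Guided by \eqref{eq:dga}, we define the \emph{successors} of a complex $D$ across a letter.
\begin{itemize}
\item Across $\ell_k$, the successor is the direct sum of $D$ with a new summand $dv_k=v_{k+1}$.
\item Across $r_1$, there is a successor only if $D_{12}=1$. It is the restriction of $d$ to $V_3$.
\item Across $\sigma_k$, there are successors only if $D_{k,k+1}=0$. They are the matrices of $d$ in the bases obtained by replacing $(v_k,v_{k+1})$ with $(v_{k+1},\,v_k+bv_{k+1})$. Here $b=0$, or $b=1$ and $\mu(k)=\mu(k+1)$.
\end{itemize}

\begin{lemma} \label{lem:successor}
If $D$ has type $\tau$, then the types of its successors are exactly the $p$-graded involutions that may follow $\tau$ in Definition \ref{def:ruling}.
\end{lemma}

\begin{proof}
At a cusp this is clear from a normal basis. At $\sigma_k$, both sets are empty if $\tau(k)=k+1$, so suppose $\tau(k)\neq k+1$.

Passing to a successor changes only the term $V_{k+1}$ of the flag. It replaces the line $V_{k+1}/V_{k+2}$ by any other homogeneous line in the plane $V_k/V_{k+2}$. This description does not involve the basis, so we may take the basis to be normal. The original line, spanned by $v_{k+1}$, gives type $\tau$. The line spanned by $v_k$ gives type $\tau^k$. If $\mu(k)\neq\mu(k+1)$, there is no other homogeneous line and no switch is allowed, so we are done.

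If $\mu(k)=\mu(k+1)$, there is one more line, spanned by $v_k+v_{k+1}$. Write $\{k,k+1\}=\{i,j\}$ with $\tau(i)\preceq\tau(j)$ in the order \eqref{eq:order}, taking $i=k$ if both strands are fixed. Then $i=k+1$ exactly when $\tau$ is normal at $k$. Define a linear map $g$ by
\[
g(v_i)=v_i+v_j,
\]
and, if the partners of $i$ and $j$ both lie above the crossing or both lie below it, by $g(v_{\tau(i)})=v_{\tau(i)}+v_{\tau(j)}$. Let $g$ fix the other basis vectors.

When the partners lie on the same side, $g$ adds one two-dimensional summand of $(V,d)$ to another, so it commutes with $d$; moreover $\tau(i)<\tau(j)$. Otherwise, $\tau(i)\preceq\tau(j)$ means that $i$ has no partner above it and $j$ has none below it. Then $v_i$ occurs in no boundary and $dv_j=0$, so again $g$ commutes with $d$.

Thus $g$ is an automorphism of $(V,d)$ that preserves $V_n$ for all $n\neq k+1$. It carries the line spanned by $v_i$ to the third line, so these two lines give the same type. This type is $\tau$ if $\tau$ is normal at $k$, and $\tau^k$ if it is not.
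\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (2)}
Let $\varepsilon$ be a $p$-graded augmentation. By \eqref{eq:dga}, each $D_m=\varepsilon(Y_m)$ is a complex, $\varepsilon(\widetilde Y_{m-1})$ is a successor of $D_{m-1}$, and
\begin{equation} \label{eq:conj}
D_m=(I+\varepsilon(X_m))\;\varepsilon(\widetilde Y_{m-1})\;(I+\varepsilon(X_m))^{-1}.
\end{equation}
So $D_m$ has the type of a successor of $D_{m-1}$. By Lemma \ref{lem:successor}, the types of the $D_m$ form a $p$-graded generalized normal ruling.

Conversely, let $(\rho_m)$ be such a ruling. Choose any complexes $D_m$ of type $\rho_m$, and put $\varepsilon(Y_m)=D_m$ and $\varepsilon(c_m)=0$. By Lemma \ref{lem:successor}, $D_{m-1}$ has a successor of type $\rho_m$. At a crossing, let $\varepsilon(b_m)$ be the corresponding value of $b$. Then $\varepsilon$ kills $\partial Y_m$, $\partial b_m$ and $\partial c_m$, and $\varepsilon(\widetilde Y_{m-1})$ has the same type as $D_m$. By Lemma \ref{lem:barannikov}, there is a degree preserving unitriangular matrix $I+\varepsilon(X_m)$ satisfying \eqref{eq:conj}. With this choice $\varepsilon$ also kills $\partial X_m$, and it is a $p$-graded augmentation. \qed

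\end{document}
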